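\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathtools,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Bu}{\boldsymbol{u}}
\newcommand{\Br}{\boldsymbol{r}}
\newcommand{\Be}{\boldsymbol{e}}
\newcommand{\BH}{\boldsymbol{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\pin}{\phi_{\rm in}}
\newcommand{\tp}{\widetilde{\phi}}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}

\title[Optimal rates and nonlinear interface laws]{Optimal convergence rates and nonlinear interface laws for Darcy--Boussinesq convection across a vanishing layer}
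\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider porous-medium convection across a layer of small thickness $h$, permeability $K_0$ and diffusivity $D_0$. For fixed $D_0$, in two dimensions and for regular data, Sha and Wang proved convergence to an interface model selected by $\alpha=\lim K_0/h$, at a rate no better than $h^{1/4}$. We determine the exact rate. The scalar field and the outer velocity converge like $h/D_0+\varrho$, where $\varrho$ is the distance from $K_0/h$ to $\alpha$ in $[0,\infty]$, and the full velocity has an additional error $h^{1/2}$. These bounds hold in every dimension and are matched by lower bounds. In the setting of Sha and Wang they hold for all $L^2$ data. We also solve their problem of letting $D_0$ vanish as well. For every pair of limits $(\alpha,\beta)\in[0,\infty]^2$ of $(K_0/h,D_0/h)$ we prove convergence of solutions and upper semicontinuity of the global attractors. For finite $\beta$ the scalar field obeys a nonlinear transmission law, which becomes an upwind condition at $\beta=0$.
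\end{abstract}
\maketitle

\section{Introduction}

A seam of shale can redirect the convective plumes in an aquifer although it fills a negligible part of the formation \cite{Hewitt,HNL}. Such a seam is expensive to resolve, and it is usually replaced by a transmission condition on a surface. We determine the error caused by this replacement, and we identify the correct condition when the seam obstructs diffusion as well as flow.

For linear equations, limits of thin resistive layers go back at least to Sanchez-Palencia \cite{SP}. H\"orl and Rohde \cite{HR} classify the limits of stationary Darcy flow, and Gander, Hennicker and Masson \cite{GHM} obtain error estimates for fracture models by Fourier analysis along the interface. Membrane limits have also been justified for a Fokker--Planck equation with a prescribed potential \cite{PS} and for a porous medium equation \cite{CDP}. For the layered Darcy--Boussinesq system, well-posedness is due to Cao, Niu and Wang \cite{CNW}. Vanishing permeability and vanishing thickness are treated separately in \cite{SWp,SWt}, and narrow transition zones in \cite{SWW}.

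The closest work is that of Sha and Wang \cite{SW}. They let the thickness $h$ and the permeability $K_0$ of the layer vanish with $K_0/h\to\alpha\in[0,\infty]$, keep its diffusivity $D_0$ fixed, and derive the law $u_z=-\alpha\jump p$. Their Theorem 5.1 concerns two dimensions and homogenized initial data with $\psi_{\rm in},\partial_x\psi_{\rm in}\in H^1_0$. It bounds the $L^2$ errors of the scalar field, the velocity and the outer pressure gradient by a multiple of
\begin{equation}\label{old}
h^{\frac14}+K_0^{\frac14}+
\begin{cases}|K_0/h-\alpha|^{\frac12},&\alpha<\infty,\\ (h/K_0)^{\frac14},&\alpha=\infty.\end{cases}
\end{equation}
They deduce upper semicontinuity of the global attractors, and in \cite[Section 6]{SW} they pose the limit $D_0\to0$ as an open problem.

Our first result replaces \eqref{old} by the exact rate. Put
\begin{equation}\label{rate}
\varrho:=\Big|\frac1{1+K_0/h}-\frac1{1+\alpha}\Big|,\qquad \E:=\frac h{D_0}+\varrho .
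\end{equation}
Thus $\varrho\le|K_0/h-\alpha|$ if $\alpha<\infty$, and $\varrho\le h/K_0$ if $\alpha=\infty$. Theorem \ref{thm:main} shows that the scalar field, the outer velocity and the outer pressure gradient have error $O(\E)$, and that the velocity on the whole domain has error $O(h^{1/2}+\E)$. Theorem \ref{thm:lower} gives matching lower bounds for every $\alpha$ and all outer material constants. For instance, if $D_0$ is fixed and $K_0=\alpha h$, the scalar error is of order $h$ instead of $h^{1/4}$. The upper bounds hold in every dimension $d\ge2$. They are uniform in $h,K_0,D_0,\alpha$ for bounded data, and they cover all $L^2$ data when $d=2$ and $D_0$ is fixed.

Our second result settles the open problem. Suppose that $D_0/h\to\beta$. The case $\beta=\infty$ is contained in Theorem \ref{thm:main}. For $\beta<\infty$ the scalar field $\phi$ has two traces $\phi^\pm$ on the interface, and Theorem \ref{thm:degenerate} shows that its total flux is
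\begin{equation}\label{intro:law}
j=u_z\,\frac{\phi^++\phi^-}2-\jump\phi\times
\begin{cases}\dfrac{u_z}2\coth\dfrac{u_z}{2\beta},&0<\beta<\infty,\\[6pt] |u_z|/2,&\beta=0.\end{cases}
\end{equation}
The diffusive conductance therefore depends on the flow, and it reduces to the constant $\beta$ only where $u_z=0$. For $0<\beta<\infty$ we also obtain a rate, with the optimal exponent $\frac12$ in $h$ (Theorem \ref{thm:half}). The attractors are upper semicontinuous for all $(\alpha,\beta)\in[0,\infty]^2$ (Theorem \ref{thm:attr}). Formula \eqref{intro:law} is the classical steady one-dimensional flux of Patlak, Goldstein and Hoffman \cite{PGH} and of Scharfetter and Gummel \cite{SG}. Our contribution is its derivation from the coupled time-dependent system.

The consistency error of the interface model is of size one on a set of measure $O(h)$, so a direct energy estimate cannot give more than $h^{1/2}$. We test the error equation instead with the backward diffusion flow of the layered medium, whose flux is bounded on every horizontal plane uniformly in the contrast. This adapts the duality method for parabolic finite element errors with nonsmooth data \cite{Thomee}. The Darcy operators are compared mode by mode, in one argument for all $\alpha$. When $\beta=0$ no derivative is controlled inside the layer. We then identify the flux by a boundary entropy inequality, an idea taken from scalar conservation laws \cite{BLN,DL}.

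Section 2 sets up the layered model and Section 3 the interface models. The uniform estimates are in Section 4 and the convergence theorems in Section 5. Section 6 lists what remains open, and the Appendix contains auxiliary inequalities.

\section{The sharp interface model}

Let $d\ge2$, $\T=(\R/L\mathbb Z)^{d-1}$ and $\Omega=\T\times(-H,H)$, with points $(x,z)$. Put $\Omega_\pm=\Omega\cap\{\pm z>0\}$ and $\Gamma=\T\times\{0\}$. Fix $B>0$. The layer is described by
\[
\e=(h,K_0,D_0)\in(0,H/2]\times(0,B]^2,\qquad
\Sigma=\Omega\cap\{|z|<h/2\},\qquad O=\Omega\setminus\overline\Sigma .
\]
Let $(K^0,D^0)$ take positive constant values $(K_\pm,D_\pm)$ in $\Omega_\pm$. Let $(K^\e,D^\e)$ equal $(K_0,D_0)$ in $\Sigma$ and $(K^0,D^0)$ in $O$. With the normalization of \cite{SW}, the velocity $\Bu=(\Bu_x,u_z)$, the pressure $p$ and the scalar field $\phi$ satisfy
\begin{equation}\label{DB}
\left\{\begin{aligned}
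&\Bu=-K^\e(\nabla p+\phi\Be_z),\qquad\nabla\cdot\Bu=0,\\
&\partial_t\phi+\nabla\cdot(\Bu\phi-D^\e\nabla\phi)=0,\\
&u_z|_{z=\pm H}=0,\qquad\phi|_{z=\pm H}=c_\pm,\qquad\phi|_{t=0}=\pin,
\end{aligned}\right.
\end{equation}
with $u_z,p,\phi,D^\e\partial_z\phi$ continuous at $z=\pm h/2$. Fix a smooth $\phi_b(z)$ with $\phi_b(\pm H)=c_\pm$ and $\phi_b=0$ for $|z|\le H/2$. We write $\psi=\phi-\phi_b$ and $c_*=\max\{1,|c_+|,|c_-|\}$.

The norm and inner product of $L^2(E)$ are $\|\cdot\|_E$ and $(\cdot,\cdot)_E$, and we omit $E$ when $E=\Omega$. We also use
\[
\|f\|_*:=\operatorname*{ess\,sup}_{|z|<H}\|f(\cdot,z)\|_{L^2(\T)},\qquad\text{so that}\qquad\|f\|_\Sigma\le h^{\frac12}\|f\|_* .
\]
Gradients of functions that jump on $\Gamma$ are taken separately in $\Omega_\pm$. Constants $C,c>0$ may depend on $d,L,H,B,K_\pm,D_\pm,c_\pm$, on the final time $T$, and on a bound for the initial data in the stated norm. They are independent of $\e$ and $\alpha$ unless we say otherwise.

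For $f\in L^2(\Omega)$ let $p$ be a minimizer in
\[
Q_\e(f):=\min_{q\in H^1(\Omega)}\int_\Omega K^\e|\nabla q+f\Be_z|^2,
\]
and put $U_\e f:=-K^\e(\nabla p+f\Be_z)$. By the Euler--Lagrange equation, $\Bu=U_\e f$ belongs to $\BH:=\{\Bu\in L^2:(\Bu,\nabla q)=0\ \text{for all }q\in H^1(\Omega)\}$, and
\begin{equation}\label{Darcy-L2}
\|\Bu/\sqrt{K^\e}\|^2\le Q_\e(f)=-(u_z,f)\le\|\sqrt{K^\e}f\|^2 .
\end{equation}

Let $f^*$ be the decreasing rearrangement of $|f|$ and $f^{**}(\tau)=\tau^{-1}\int_0^\tau f^*$. We take initial data in the Lorentz space $L^{d,2}(\Omega)$, normed by $(\int_0^\infty f^{**}(t^{d/2})^2\dd t)^{1/2}$. Recall that $L^{2,2}=L^2$ and $L^r\subset L^{d,2}\subset L^d$ for $r>d$; see \cite[Section 1.4]{Grafakos}.

\begin{definition}\label{def:sol}
A solution of \eqref{DB} is a function $\phi$ with $\phi(0)=\pin$ such that $\psi\in C([0,T];L^2)\cap L^2(0,T;H_0^1\cap L^\infty)$ for all $T$ and, with $\Bu=U_\e\phi$,
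\begin{equation}\label{weak}
\langle\partial_t\phi,v\rangle=(\Bu\phi-D^\e\nabla\phi,\nabla v)\qquad\text{for all }v\in H_0^1(\Omega).
\end{equation}
\end{definition}
Note that $\partial_t\phi\in L^2(0,T;H^{-1})$. For $d=2$ this is the unique weak solution considered in \cite{SW}.

\begin{proposition}\label{prop:wp}
For $\pin\in L^{d,2}$ there is a unique solution. There is a nonincreasing function $m\ge1$ such that, for $0<t\le T$,
\begin{equation}\label{apriori}
\|\phi(t)\|_{L^\infty}\le m(t)\le Ct^{-\frac12},\qquad
\|\phi(t)\|_{L^d}+\int_0^T\big(m^2+\|\sqrt{D^\e}\nabla\phi\|^2\big)\dd s\le C .
\end{equation}
The difference $\tp$ of two solutions satisfies
\begin{equation}\label{stab}
\|\tp(t)\|^2+\int_s^t\|\nabla\tp\|^2\dd\tau\le C\|\tp(s)\|^2,\qquad0\le s\le t\le T.
\end{equation}
Here $m$ and $C$ depend on $\e$ only through a lower bound for $D_0$. If $|\pin|\le M$ with $M\ge c_*$, then \eqref{apriori} holds with $m\equiv M$ and with $C$ independent of $\e$.
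\end{proposition}

\begin{proof}
{\bf Step 1. Bounded data.} Let $|\pin|\le M$ and let $T_M$ be the truncation at $\pm M$. Replace $\Bu\phi$ in \eqref{weak} by $T_M(\phi)U_\e\phi$. This map is continuous on $L^2$ with linear growth, so the Galerkin method gives a global solution. Let $\eta$ be convex, with $\eta'$ Lipschitz and zero on $[-c_*,c_*]$. Since $T_M(\phi)\nabla\eta'(\phi)$ is the gradient of an $H^1$ function, testing with $\eta'(\phi)$ gives
\begin{equation}\label{entropy}
\frac{\dd}{\dd t}\int_\Omega\eta(\phi)+\int_\Omega D^\e\eta''(\phi)|\nabla\phi|^2=0 .
\end{equation}
The choice $\eta=(|\phi|-M)_+^2$ shows $|\phi|\le M$, so the truncation is inactive. Testing with $\psi$ gives
\begin{equation}\label{energy}
\frac12\frac{\dd}{\dd t}\|\psi\|^2+\|\sqrt{D^\e}\nabla\psi\|^2=(D^0\phi_b''-\phi_b'u_z,\psi)\le C(1+\|\phi\|^2).
\end{equation}
This proves the last assertion.

{\bf Step 2. Smoothing.} We use Nash's argument; see \cite{FS}. Let $\lambda\ge c_*$ and $v=(|\phi|-\lambda)_+$. By \eqref{entropy} and approximation, $\|v\|_{L^q}$ is nonincreasing for every $q\ge1$. This bounds $\|\phi\|_{L^d}$, and then \eqref{energy} bounds the dissipation. For $q\ge2$, \eqref{entropy} gives $\frac{\dd}{\dd t}\|v\|_{L^q}^q+2\min D^\e\,\|\nabla v^{q/2}\|^2\le0$. Nash's inequality $\|w\|^{2+4/d}\le C\|\nabla w\|^2\|w\|_{L^1}^{4/d}$ for $w=v^{q/2}\in H_0^1$ yields
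\[
\|v(t)\|_{L^q}\le\big(C/(t-s)\big)^{\frac d{2q}}\|v(s)\|_{L^{q/2}},\qquad s<t .
\]
Iterating over $q=2^i$ with time steps $2^{-i}t$, $i\ge1$, we get $\|v(t)\|_{L^\infty}\le Ct^{-d/2}\|v(0)\|_{L^1}$. For $\lambda=c_*+\pin^*(t^{d/2})$ we have $\|v(0)\|_{L^1}\le t^{d/2}\pin^{**}(t^{d/2})$. Hence
\[
\|\phi(t)\|_{L^\infty}\le m(t):=c_*+C\pin^{**}(t^{d/2}).
\]
Moreover $t\,m(t)^2\le\int_0^Tm^2\le C$, with a constant that involves only the $L^{d,2}$ norm of $\pin$.

{\bf Step 3. Stability and general data.} For two solutions, $(\Bu_1\tp,\nabla\tp)=0$. Therefore
\[
\frac12\frac{\dd}{\dd t}\|\tp\|^2+\|\sqrt{D^\e}\nabla\tp\|^2=(\phi_2U_\e\tp,\nabla\tp)\le C\|\phi_2\|_{L^\infty}\|\tp\|\|\nabla\tp\| .
\]
Gr\"onwall's inequality gives uniqueness and \eqref{stab}. For $\pin\in L^{d,2}$, the solutions with data $T_n\pin$ obey \eqref{apriori} with a common $m$. By \eqref{stab} they converge in $C([0,T];L^2)\cap L^2(0,T;H^1)$, and the limit is the required solution.
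\end{proof}

\section{Effective interface models and well-posedness}

\subsection{The simultaneous limit of thickness, permeability and diffusivity}
Consider a sequence of parameters with
\begin{equation}\label{regime}
h\to0,\qquad K_0\to0,\qquad\alpha_\e:=\frac{K_0}h\to\alpha\in[0,\infty],\qquad\beta_\e:=\frac{D_0}h\to\beta\in[0,\infty].
\end{equation}
Every pair $(\alpha,\beta)$ occurs in this way. Write $f^\pm$ for the traces on $\Gamma$, $\jump f=f^+-f^-$ and $\{f\}=(f^++f^-)/2$.

Formally, the normal velocity $a=u_z$ and the total flux $j=u_z\phi-D^\e\partial_z\phi$ are constant across the layer. Darcy's law then gives $a=-\alpha\jump p$. In the variable $y=z/h\in I:=(-\frac12,\frac12)$, the profile $\Phi$ of the scalar field solves
\begin{equation}\label{ode}
a\Phi-\beta\partial_y\Phi=j,\qquad\Phi(\pm\tfrac12)=\phi^\pm .
\end{equation}
For $0<\beta<\infty$ the unique solution $(\Phi,j)$ is
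\begin{gather}
\Phi=\phi^-+\jump\phi\,\Theta(y,a),\qquad\Theta(y,a)=\int_{-1/2}^ye^{ar/\beta}\dd r\Big/\int_{-1/2}^{1/2}e^{ar/\beta}\dd r,\label{profile}\\
j=a\{\phi\}-\gamma_\beta(a)\jump\phi,\qquad\gamma_\beta(a)=\frac a2\coth\frac a{2\beta},\quad\gamma_\beta(0)=\beta.\label{law}
\end{gather}
Note that $0\le\Theta\le1$ and $|\partial_a\Theta|\le1/\beta$. For $\beta=0$ we define $j$ by \eqref{law} with $\gamma_0(a)=|a|/2$. This means $j=a\phi^-$ where $a\geq0$ and $j=a\phi^+$ where $a<0$. Each $\gamma_\beta$ is nonnegative and $\frac12$-Lipschitz. For $\beta=\infty$ the scalar field is continuous across $\Gamma$.

\subsection{Well-posedness of the limit problem}
Let $p$ be a minimizer in
\[
Q_\alpha(f):=\min_{q\in H^1(\Omega\setminus\Gamma)}\Big(\int_\Omega K^0|\nabla q+f\Be_z|^2+\alpha\int_\Gamma\jump q^2\Big),
\]
where for $\alpha=\infty$ the last term is replaced by the constraint $\jump q=0$. The Lax--Milgram theorem, applied modulo constants (on each side if $\alpha=0$), shows that $p$ exists and that $\nabla p$ is unique. Put $U_\alpha f=-K^0(\nabla p+f\Be_z)$. Then $U_\alpha f\in\BH$, its normal trace $a$ on $\Gamma$ equals $-\alpha\jump p$ if $\alpha<\infty$, and \eqref{Darcy-L2} holds with $K^0,Q_\alpha$ in place of $K^\e,Q_\e$. Since $U_\alpha$ commutes with $\nabla_x$ and $\partial_zu_z=-\nabla_x\cdot\Bu_x$,
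\begin{equation}\label{trace-a}
\|a\|_\Gamma^2\le2\|u_z\|\|\partial_zu_z\|\le C\|f\|\|\nabla_xf\| .
\end{equation}

\begin{definition}
For $\beta=\infty$, solutions of the $(\alpha,\beta)$-model are defined as in Definition \ref{def:sol}, with $(U_\alpha,D^0)$ in place of $(U_\e,D^\e)$. For $\beta<\infty$ let $V=\{v\in H^1(\Omega\setminus\Gamma):v|_{z=\pm H}=0\}$. A solution is a bounded function $\phi$ with $\phi(0)=\pin$ such that $\psi\in C([0,T];L^2)\cap L^2(0,T;V)$ for all $T$ and
\begin{equation}\label{weak-limit}
\langle\partial_t\phi,v\rangle=(\Bu\phi-D^0\nabla\phi,\nabla v)+\int_\Gamma j\jump v\qquad\text{for all }v\in V .
\end{equation}
Here $\Bu=U_\alpha\phi$, $a=u_z|_\Gamma$, and $j$ is given by \eqref{law}.
\end{definition}
The $(\alpha,\infty)$-model is the limit problem of \cite{SW}.

\begin{proposition}\label{prop:wp-limit}
Proposition \ref{prop:wp} holds for the $(\alpha,\infty)$-model, uniformly in $\alpha$. If $\beta<\infty$ and $|\pin|\le M$ with $M\ge c_*$, the $(\alpha,\beta)$-model has a unique solution. It satisfies $|\phi|\le M$, and \eqref{stab} holds.
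\end{proposition}

\begin{proof}
The proof of Proposition \ref{prop:wp} used only that $U_\e:L^2\to\BH$ is linear and bounded, so it applies when $\beta=\infty$. Let $\beta<\infty$. Existence and the bound $|\phi|\le M$ are obtained in Steps 1--3 of the proof of Theorem \ref{thm:degenerate}. Here we prove \eqref{stab}, and hence uniqueness.

By \eqref{trace-a}, $j\in L^2((0,T)\times\Gamma)$. So $\partial_t\phi\in L^2(0,T;V')$, and we may test the equation for $\tp=\phi_1-\phi_2$ with $\tp$. We have
\[
j_1-j_2=a_1\{\tp\}-\gamma_\beta(a_1)\jump{\tp}+R,\qquad|R|\le2\|\phi_2\|_{L^\infty}|a_1-a_2| .
\]
The first term cancels $(\Bu_1\tp,\nabla\tp)=-\int_\Gamma a_1\{\tp\}\jump{\tp}$, and the second is dissipative. By \eqref{trace-a} and the trace inequality \eqref{A2},
\[
\frac12\frac{\dd}{\dd t}\|\tp\|^2+\|\sqrt{D^0}\nabla\tp\|^2\le(\phi_2U_\alpha\tp,\nabla\tp)+\int_\Gamma R\jump{\tp}\le C\|\tp\|\|\nabla\tp\| .
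\]
Gr\"onwall's inequality gives \eqref{stab}.
\end{proof}

\section{Uniform estimates in thickness, permeability and diffusivity}

We first estimate and compare the two Darcy operators. We then turn to the diffusion operator and to the regularity of the limit solution.

\begin{proposition}\label{prop:Darcy}
For $U\in\{U_\e,U_\alpha\}$ one has
\begin{gather}
\|Uf\|\le C\|f\|,\qquad\|Uf\|_*\le C\|f\|^{\frac12}\|\nabla_xf\|^{\frac12},\qquad\|\nabla U_\alpha f\|\le C\|\nabla_xf\|,\label{D1}\\
h^{-\frac12}\|(U_\e f)_x\|_\Sigma\le CK_0\|\nabla_xf\|,\label{D2}\\
h^{-\frac12}\|U_\e f\|_\Sigma\le C\|f\|_O^{\frac12}\|\nabla_xf\|_O^{\frac12}+K_0h^{-\frac12}\|f\|_\Sigma .\label{D3}
\end{gather}
\end{proposition}

\begin{proof}
The first bound follows from \eqref{Darcy-L2}. Expand in Fourier series in $x$. The zero mode of $Uf$ vanishes. For a frequency $k\ne0$ put $\kappa=|k|\ge2\pi/L$, and denote the coefficients of $f,p,u_z$ by $f,p,w$. The horizontal velocity has coefficient $-\mathrm iKkp$, where $K$ is $K^\e$ or $K^0$, and
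\begin{equation}\label{mode}
w'=-K\kappa^2p,\qquad p'=-w/K-f,\qquad w(\pm H)=0 .
\end{equation}
The function $w$ is continuous. So is $p$, except at $z=0$ when $U=U_\alpha$.

By \eqref{Darcy-L2}, $\|w\|+\kappa\|Kp\|\le C\|f\|$. Hence $\|w'\|\le C\kappa\|f\|$, and $\kappa\|p\|+\|p'\|\le C\|f\|$ on the intervals where $K=K_\pm$. This gives the third bound in \eqref{D1}. With \eqref{A1} it also gives
\begin{equation}\label{sup}
|w(z)|+\kappa|p(z)|\le C\kappa^{\frac12}\|f\|,
\end{equation}
except for the bound on $p$ inside the layer when $U=U_\e$. There $p''-\kappa^2p=-f'$. Split $p=p_1+p_2$, where $p_1$ solves this equation with $p_1(\pm h/2)=0$. Then $\|p_1'\|^2+\kappa^2\|p_1\|^2\le\|f\|^2$, so $|p_1|\le C\kappa^{-1/2}\|f\|$ by \eqref{A1}. Also $|p_2|\le\max|p(\pm h/2)|$ by the maximum principle. Thus \eqref{sup} holds everywhere, and summing over $k$ proves \eqref{D1} and \eqref{D2}.

For \eqref{D3}, apply \eqref{D1} to $1_Of$. By \eqref{Darcy-L2}, the remaining part satisfies $\|U_\e(1_\Sigma f)\|_\Sigma\le K_0\|f\|_\Sigma$.
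\end{proof}

\begin{proposition}\label{prop:compare}
Let $f\in H^1(\Omega\setminus\Gamma)$, $\Br=(U_\e-U_\alpha)f$ and $a=(U_\alpha f)_z|_\Gamma$. Then
\begin{equation}\label{C1}
\|\Br\|_O\le C\big(h\|\nabla f\|+\varrho\|\nabla_xf\|\big),\qquad\|\Br\|_\Sigma\le Ch^{\frac12}\|\nabla_xf\|,
\end{equation}
and
\begin{equation}\label{C2}
h^{-\frac12}\|U_\e f-a\Be_z\|_\Sigma\le C(h^{\frac12}+K_0)\|\nabla f\|+C\min\big\{\varrho^{\frac12}\|\nabla_xf\|,\varrho\|\nabla_x^2f\|\big\}.
\end{equation}
\end{proposition}

\begin{proof}
The bound on $\|\Br\|_\Sigma$ follows from \eqref{sup}. For the others we again fix $k\neq0$.

{\bf Step 1. The case $\alpha=\alpha_\e$.} Let $(w^\e,p^\e)$ and $(w^\alpha,p^\alpha)$ be the two solutions of \eqref{mode}. Let $(\tilde w,\tilde p)$ be their difference, and let the subscript $\pm$ denote values at $\pm h/2$. Put $S=\kappa^{1/2}\|f\|+\sup|f|$. By \eqref{A1},
\begin{equation}\label{S}
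\kappa S^2\le C(\kappa^2\|f\|^2+\|f'\|^2).
\end{equation}
By \eqref{mode} and \eqref{sup}, $|(w^\e)'|+|(w^\alpha)'|\le C\kappa S$ and $|(p^\alpha)'|\le CS$. Set $\omega=h^{-1}\int_{-h/2}^{h/2}w^\e\dd z-w^\alpha(0)$. Integrating \eqref{mode} across the layer and using $w^\alpha(0)=-\alpha_\e\jump{p^\alpha}$, we obtain
\begin{equation}\label{across}
|\tilde w_\pm-\omega|\le C\kappa hS,\qquad|\tilde p_+-\tilde p_-+\omega/\alpha_\e|\le ChS .
\end{equation}
For $|z|>h/2$ the difference solves \eqref{mode} with $f=0$. Hence
\[
J:=\int_{|z|>h/2}\Big(K\kappa^2|\tilde p|^2+\frac{|\tilde w|^2}K\Big)\dd z=\tilde w_+\overline{\tilde p_+}-\tilde w_-\overline{\tilde p_-},
\]
and \eqref{A1} gives $|\tilde w_\pm|+\kappa|\tilde p_\pm|\le C(\kappa J)^{1/2}$. Using \eqref{across},
\[
J\le-\frac{|\omega|^2}{\alpha_\e}+ChS\big(|\omega|+\kappa|\tilde p_+|+\kappa|\tilde p_-|\big)\le ChS\big((\kappa J)^{\frac12}+\kappa hS\big).
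\]
The only term that contains $\alpha_\e$ is nonpositive, and we have dropped it. Thus $J\le Ch^2\kappa S^2$ and $|\omega|\le C\kappa hS$. Together with \eqref{sup} this gives, for $|z|<h/2$,
\[
|w^\e(z)-w^\alpha(0)|^2\le C\min\{1,\kappa h\}^2S^2\le Ch\kappa S^2 .
\]
Summing over $k$ and using \eqref{S} and \eqref{D2}, we obtain \eqref{C1} and \eqref{C2} with $\varrho=0$.

{\bf Step 2. Dependence on $\alpha$.} Let $(w_0,p_0)$ and $(w_\infty,p_\infty)$ correspond to $\alpha=0$ and $\alpha=\infty$. Their difference solves \eqref{mode} with $f=0$, so
\[
w_\infty-w_0=w_\infty(0)\frac{\sinh\kappa(H-|z|)}{\sinh\kappa H}.
\]
Computing the pressure jump from \eqref{mode} gives
\[
w_\infty(0)=-\Lambda\jump{p_0},\qquad\Lambda:=\frac{\kappa\tanh\kappa H}{K_+^{-1}+K_-^{-1}} .
\]
The combination $(1-\theta)(w_0,p_0)+\theta(w_\infty,p_\infty)$ therefore satisfies $w(0)=-\alpha\jump p$ exactly when $\theta\Lambda=\alpha(1-\theta)$. On each mode we thus have
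\begin{equation}\label{formula}
U_\alpha=(1-\theta_\alpha)U_0+\theta_\alpha U_\infty,\qquad\theta_\alpha=\frac\alpha{\alpha+\Lambda}.
\end{equation}
The ratio $(1+\alpha)/(\Lambda+\alpha)$ lies between $1$ and $1/\Lambda$, and $c\kappa\le\Lambda\le C\kappa$. Hence
\begin{equation}\label{theta}
\frac{c\varrho}\kappa\le|\theta_{\alpha_\e}-\theta_\alpha|=\varrho\Lambda\,\frac{1+\alpha}{\Lambda+\alpha}\,\frac{1+\alpha_\e}{\Lambda+\alpha_\e}\le C\min\{1,\kappa\varrho\}.
\end{equation}
So the mode of $(U_{\alpha_\e}-U_\alpha)f$ has norm at most $C\kappa\varrho\|f\|$. By \eqref{sup}, its normal trace is at most $C\min\{1,\kappa\varrho\}\kappa^{1/2}\|f\|$. Summing over $k$ and adding the bounds of Step 1 completes the proof.
\end{proof}

Let $A_\e=-\nabla\cdot(D^\e\nabla)$ and $A_0=-\nabla\cdot(D^0\nabla)$ be the self-adjoint operators with form domain $H_0^1(\Omega)$. Put $\nu=2d/(d-1)$, so that $\frac1\nu+\frac1{2d}=\frac12$.

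\begin{proposition}\label{prop:flux}
Let $(A,D)=(A_0,D^0)$, or let $(A,D)=(A_\e,D^\e)$ with $h\le D_0$. Then, for $v\in\operatorname{dom}A$,
\begin{equation}\label{flux}
\|D\nabla v\|_*+\|D\nabla v\|_{L^\nu}\le C\|A^{\frac12}v\|^{\frac12}\|Av\|^{\frac12}.
\end{equation}
\end{proposition}

\begin{proof}
We treat $A_\e$. For $A_0$ the terms coming from the layer are absent. Let $f=Av$ and fix a mode $k\ne0$. Then
\[
b(v,\chi):=\int D(v'\bar\chi'+\kappa^2v\bar\chi)\dd z=\int f\bar\chi\dd z\qquad\text{for all }\chi\in H_0^1(-H,H).
\]
Let $G$ solve $-G''+\kappa^2G=f$ in $(-h/2,h/2)$ with $G(\pm h/2)=0$. On this interval $\|G''\|^2+2\kappa^2\|G'\|^2+\kappa^4\|G\|^2\le\|f\|^2$. Since $G'$ has mean zero, \eqref{A1} gives $|G'|\le C\kappa^{-1/2}\|f\|$. Extend $G$ by zero and put $v_1=v-G/D_0$. Then
\[
b(v_1,v_1)=\int_{|z|>h/2}f\bar v_1\dd z-G'\bar v_1\Big|_{-h/2}^{h/2}\le C\kappa^{-1}\|f\|\,b(v_1,v_1)^{\frac12},
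\]
where $v_1(\pm h/2)$ is estimated by \eqref{A1} on the outer intervals. Since $D\le C\sqrt D$, the bounds for $G$ and $v_1$ give $\kappa\|Dv'\|+\kappa^2\|Dv\|\le C\|f\|$.

Summing over $k$ gives $\|D\nabla\nabla_xv\|\le C\|Av\|$. The equation then gives the same bound for $\partial_z(D\partial_zv)$. By \eqref{A3}, $\|v\|\le C\|A^{1/2}v\|$, and hence $\|A^{1/2}v\|\le C\|Av\|$. Now consider $D\partial_zv$ and $D_0\nabla_xv$ on $\Omega$, and $\nabla_xv$ on $O$. Since $D_0\le CD$, each has $L^2$ norm at most $C\|A^{1/2}v\|$ and $H^1$ norm at most $C\|Av\|$. Applying \eqref{A2} to them proves \eqref{flux}.
\end{proof}

\begin{proposition}\label{prop:reg}
Let $\phi^0$ solve the $(\alpha,\infty)$-model. Let either $\pin\in L^{d,2}$ and $\sigma=\frac12$, or $\psi_{\rm in}\in H_0^1\cap L^\infty$ and $\sigma=0$. Then, for almost every $t\le T$,
\begin{equation}\label{reg}
\|\Bu^0\|_{L^{2d}}\le Cm^{\frac12},\qquad\|\nabla\phi^0\|\le Ct^{-\sigma},\qquad\|\nabla\phi^0\|_*\le Ct^{-\sigma-\frac14}.
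\end{equation}
Moreover $\psi^0$ is continuous into $H_0^1$ on $(0,T]$, and on $[0,T]$ if $\sigma=0$.
\end{proposition}

\begin{proof}
Interpolation in \eqref{apriori} gives $\|\phi^0\|_{L^{2d}}\le Cm^{1/2}$, so the first bound follows from Lemma \ref{lem:Lq}. We have
\begin{equation}\label{strong}
\partial_t\psi^0+A_0\psi^0+\Bu^0\cdot\nabla\psi^0=D^0\phi_b''-\phi_b'u^0_z,
\end{equation}
with right side bounded in $L^2$. Put $Y=\|A_0^{1/2}\psi^0\|^2$. By \eqref{flux},
\begin{equation}\label{adv}
\|\Bu^0\cdot\nabla\psi^0\|\le Cm^{\frac12}Y^{\frac14}\|A_0\psi^0\|^{\frac12}\le\tfrac14\|A_0\psi^0\|+CmY^{\frac12}.
\end{equation}
Testing \eqref{strong} with $A_0\psi^0$ gives $Y'+\|A_0\psi^0\|^2\le Cm^2Y+C$. To justify this step, regard \eqref{strong} as a linear equation with given right side and given drift $\Bu^0\in L^4(0,T;L^{2d})$. Its weak solutions are unique. Starting from any time at which $Y<\infty$, its Galerkin approximations by eigenfunctions of $A_0$ obey the above estimate. This also gives the stated continuity.

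Gr\"onwall's inequality yields $Y(t)\le C(1+Y(s))$ for $s\le t$. Take $s=0$ if $\sigma=0$, and average over $s\in(0,t)$ if $\sigma=\frac12$. We get $Y(t)\le Ct^{-2\sigma}$, and then $\int_{t/2}^t\|\partial_t\psi^0\|^2\le Ct^{-2\sigma}$. Apply \eqref{stab} to $\phi^0(\cdot+\eta)-\phi^0$ and average over $s\in(t/2,3t/4)$. For $\eta<t/4$ this gives $\|\phi^0(t+\eta)-\phi^0(t)\|\le C\eta t^{-\sigma-1/2}$. Thus $\|\partial_t\psi^0\|\le Ct^{-\sigma-1/2}$. By \eqref{strong} and \eqref{adv}, $\|A_0\psi^0\|$ has the same bound. The last estimate in \eqref{reg} follows from \eqref{flux}.
\end{proof}

\section{Convergence}

Throughout this section $\phi^\e$ solves \eqref{DB} and $\phi^0$ solves an interface model. We write $\tp=\phi^\e-\phi^0$ and $\widetilde\Bu=\Bu^\e-\Bu^0$, so that
\begin{equation}\label{split}
\widetilde\Bu=U_\e\tp+\Br,\qquad\Br:=(U_\e-U_\alpha)\phi^0 .
\end{equation}

\subsection{Finite-time convergence and its optimality}

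\begin{theorem}\label{thm:main}
Let $d\ge2$, $\alpha\in[0,\infty]$ and $\e\in(0,H/2]\times(0,B]^2$. Let $\phi^\e$ solve \eqref{DB} and let $\phi^0$ solve the $(\alpha,\infty)$-model with the same datum. Assume one of the following:
\begin{enumerate}[\rm(a)]
\item $\pin\in L^{d,2}$, which is $L^2$ if $d=2$, and $D_0\ge D_*>0$;
\item $\pin\in L^\infty$.
\end{enumerate}
Then, for $0<t\le T$ and with $\E$ as in \eqref{rate},
\begin{align}
\|\phi^\e-\phi^0\|+\|\Bu^\e-\Bu^0\|_O+\|\nabla p^\e-\nabla p^0\|_O&\le Ct^{-\frac12}\E,\label{main1}\\
\|\Bu^\e-\Bu^0\|&\le Ct^{-\frac12}(h^{\frac12}+\E).\label{main2}
\end{align}
The constant depends on $T$, on the norm of $\pin$, and in case {\rm(a)} on $D_*$. It does not otherwise depend on $\e$ or $\alpha$. If $\psi_{\rm in}\in H_0^1\cap L^\infty$, the factor $t^{-1/2}$ can be omitted, with $C$ depending on that norm.
\end{theorem}

\begin{proof}
Let $\sigma$ be as in Proposition \ref{prop:reg}, and take $m$ constant if $\pin$ is bounded. In all cases $m(s)\le Cs^{-\sigma}$. Put $\delta=h/D_0$, so that $h\le B\delta$. We may assume $\delta\le1$, since otherwise the claims follow from \eqref{apriori}.

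{\bf Step 1. Duality.} Fix $t$ and $g\in L^2$ with $\|g\|=1$. For $0<s<t$ put $\tau=t-s$ and $v(s)=e^{-\tau A_\e}g$. By the spectral theorem, $\|A_\e^{1/2}v\|\le\tau^{-1/2}$ and $\|A_\e v\|\le\tau^{-1}$. Proposition \ref{prop:flux} therefore gives
\begin{equation}\label{dual}
\begin{gathered}
\|\nabla v\|_O\le C\tau^{-\frac12},\qquad\|D^\e\nabla v\|_{L^\nu}\le C\tau^{-\frac34},\\
h^{\frac12}\|\nabla v\|_\Sigma\le C\min\{\delta\tau^{-\frac34},\delta^{\frac12}\tau^{-\frac12}\}.
\end{gathered}
\end{equation}
Both $v$ and $\tp$ belong to $L^2(0,t;H_0^1)\cap H^1(0,t;H^{-1})$. Differentiating $(\tp,v)$ in $s$ and using \eqref{split}, we obtain
\begin{equation}\label{Duhamel}
(\tp(t),g)=\int_0^t(F_1+F_2,\nabla v)\dd s,
\end{equation}
where
\[
F_1=(D^0-D^\e)\nabla\phi^0+\phi^\e\Br,\qquad F_2=\phi^\e U_\e\tp+\tp\,\Bu^0 .
\]

{\bf Step 2. The consistency error $F_1$.} By \eqref{D1} and \eqref{reg}, $\|\Br\|_*+\|\Bu^0\|_*\le Cs^{-\sigma/2}$. Hence $\|F_1\|_*\le Cs^{-\sigma-1/4}$, and
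\[
\int_0^t|(F_1,\nabla v)_\Sigma|\dd s\le C\delta\int_0^ts^{-\sigma-\frac14}\tau^{-\frac34}\dd s=C\delta t^{-\sigma}.
\]
In $O$ we have $F_1=\phi^\e\Br$, so \eqref{C1} gives
\[
\int_0^t|(F_1,\nabla v)_O|\dd s\le C(h+\varrho)\int_0^t\tau^{-\frac12}m\|\nabla\phi^0\|\dd s\le C(h+\varrho)t^{-\sigma}.
\]
The last step is immediate for $\sigma=0$. For $\sigma=\frac12$, use $m\|\nabla\phi^0\|\in L^1$ on $(0,t/2)$ and $m\|\nabla\phi^0\|\le C/t$ on $(t/2,t)$.

{\bf Step 3. The term $F_2$.} Since $\|\phi^\e\|_{L^{2d}}+\|\Bu^0\|_{L^{2d}}\le Cm^{1/2}$, H\"older's inequality gives
\[
|(F_2,\nabla v)_O|\le C\tau^{-\frac34}m^{\frac12}\|\tp\|.
\]
In case (a) the same bound holds on $\Sigma$. In case (b), \eqref{D3} and $|\tp|\le C$ give
\[
h^{-\frac12}\|F_2\|_\Sigma\le Cs^{-\frac\sigma2}+C\|\tp\|^{\frac12}\|\nabla\tp\|_O^{\frac12}.
\]
Pair these two terms with the two entries of the minimum in \eqref{dual}. By Young's inequality,
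\[
|(F_2,\nabla v)_\Sigma|\le C\delta s^{-\frac\sigma2}\tau^{-\frac34}+C\delta\tau^{-\frac14}\|\nabla\tp\|_O+C\tau^{-\frac34}\|\tp\| .
\]
By \eqref{apriori}, the first two terms have integral at most $C\delta t^{-\sigma}$. Taking the supremum over $g$ in \eqref{Duhamel}, we find in both cases
\begin{equation}\label{Volterra}
\|\tp(t)\|\le C\E t^{-\sigma}+C\int_0^t(t-s)^{-\frac34}m(s)^{\frac12}\|\tp(s)\|\dd s .
\end{equation}

{\bf Step 4. Conclusion.} The function $Y(t)=t^\sigma\|\tp(t)\|$ is bounded. Use $m^{1/2}\le Cs^{-1/20}m^{2/5}$ and H\"older's inequality with exponents $\frac54$ and $5$ in \eqref{Volterra}. Since
\[
\int_0^t(t-s)^{-\frac{15}{16}}s^{-\frac1{16}-\frac{5\sigma}4}\dd s=Ct^{-\frac{5\sigma}4},
\]
we obtain $Y(t)^5\le C\E^5+C\int_0^tm^2Y^5\dd s$. As $\int_0^Tm^2\le C$, Gr\"onwall's inequality gives $Y\le C\E$. The velocity bounds follow from \eqref{split}, \eqref{C1} and \eqref{reg}. Finally, $\nabla(p^\e-p^0)=-\widetilde\Bu/K^0-\tp\Be_z$ in $O$.
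\end{proof}

\begin{remark}
For $d=2$ the data of \cite[Theorem 5.1]{SW} lie in $H_0^1\cap L^\infty$, so that theorem is contained in the last assertion above. Since $C$ does not depend on $\alpha$, one may also choose $\alpha=K_0/h$. For fixed $D_0$ the right side of \eqref{main1} is then $O(h)$, uniformly in $K_0\in(0,B]$.
\end{remark}

The next theorem shows that both rates are attained, at times that stay away from $t=0$.

\begin{theorem}\label{thm:lower}
Fix $\alpha\in[0,\infty]$. There are $c_0,t_0>0$ and three data $\phi_1,\phi_2,\phi_3\in\phi_b+(H_0^1\cap L^\infty)$, smooth in $x$, with the following property. Whenever $h,K_0\le c_0$ and $h\le D_0$, the corresponding errors in Theorem \ref{thm:main} satisfy
\[
\max_i\sup_{[t_0,2t_0]}\|\tp_i\|\ge c_0\E,\qquad
\max_i\sup_{[t_0,2t_0]}\big(\|\tp_i\|+\|\widetilde\Bu_i\|\big)\ge c_0(h^{\frac12}+\E).
\]
\end{theorem}

\begin{proof}
{\bf Step 1. A stationary lower bound.} Take $0\le g\in C_c^\infty(H/2,H)$ with $g\ne0$, and $\kappa=2\pi/L$. Put
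\[
f_1=(g(z)-g(-z))\cos\kappa x_1,\qquad f_2=(g(z)+g(-z))\cos\kappa x_1,
\]
and $\Delta_i=|Q_\e(f_i)-Q_\alpha(f_i)|$. Let $p_i$ be the pressure of $U_0f_i$ with zero horizontal mean. For $\alpha=0$, \eqref{mode} reads $w''-\kappa^2w=K_\pm\kappa^2f$ with $w(0)=w(\pm H)=0$. Multiplying by $\sinh\kappa(H-|z|)$ and integrating on each side, we find
\[
p_1^+=p_1^-=p_2^+=-p_2^-=P\cos\kappa x_1,\qquad P=\int_0^Hg(z)\frac{\sinh\kappa(H-z)}{\sinh\kappa H}\dd z>0 .
\]
Since $\jump{p_1}=0$, the function $p_1$ is a minimizer for every $\alpha$, and it is admissible in $Q_\e(f_1)$. For small $h$ and $K_0$ this gives
\[
\Delta_1\ge\int_\Sigma(K^0-K_0)|\nabla p_1|^2\ge ch .
\]
Since $\jump{p_2}$ is not constant, $Q_\infty(f_2)>Q_0(f_2)$. By \eqref{Darcy-L2} and \eqref{formula}, $Q_\alpha(f_2)=(1-\theta_\alpha)Q_0(f_2)+\theta_\alpha Q_\infty(f_2)$. By \eqref{C1}, $|Q_\e(f_2)-Q_{\alpha_\e}(f_2)|\le Ch$. Hence \eqref{theta} gives $\Delta_2\ge c\varrho-Ch$. Altogether, $\max\{\Delta_1,\Delta_2\}\ge c(h+\varrho)$.

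{\bf Step 2. The terms $h+\varrho$ and $h^{1/2}$.} Let $\phi_i=\phi_b+f_i$ for $i=1,2$. Choose a smooth $\zeta(z)$, compactly supported in $\{H/2<|z|<H\}$, with $\zeta'=1$ on the support of $f_i$. Test both equations with $\zeta$ and integrate the diffusion term by parts. This gives
\[
\Big|\frac{\dd}{\dd t}(\tp,\zeta)-(r_z\phi^0,\zeta')\Big|\le C\|\tp\| .
\]
Since $r_z$ has zero horizontal mean, $|(r_z\phi^0,\zeta')|=|(r_z,f_i)|=\Delta_i$ at $t=0$. Put $\omega(t_0)=\sup_{t\le2t_0}\|\phi^0(t)-\phi_i\|_{H^1}$. By \eqref{C1}, $(r_z\phi^0,\zeta')$ varies by at most $C(h+\varrho)\omega(t_0)$ on $[0,2t_0]$. Integrating over $[t_0,2t_0]$, with $t_0\le1$, we obtain
\[
C\sup_{[t_0,2t_0]}\|\tp_i\|\ge t_0\big(\Delta_i-C(h+\varrho)\omega(t_0)\big).
\]
By Proposition \ref{prop:reg}, $\omega(t_0)\to0$ as $t_0\to0$. For a small fixed $t_0$, Step 1 then gives the lower bound $c(h+\varrho)$ for $i=1$ or $i=2$.

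For the datum $\phi_1$ we have $\|\Bu_x^0(0)\|_\Sigma\ge ch^{1/2}$, because $P>0$. By \eqref{D1} this persists on $[0,2t_0]$ if $t_0$ is small. By \eqref{D2}, $\|(U_\e\phi^0)_x\|_\Sigma\le CK_0h^{1/2}$. So for small $K_0$, \eqref{split} gives $ch^{1/2}\le\|\Br\|\le\|\widetilde\Bu\|+C\|\tp\|$.

{\bf Step 3. The term $h/D_0$.} We may assume $D_0\le\frac12\min D_\pm$, since otherwise $h/D_0\le Ch$. Take $\chi\in C_c^\infty(-H,H)$ equal to $1$ on $[-H/2,H/2]$, and put $\phi_3=\phi_b+z\chi/D^0$. Both solutions depend only on $(z,t)$, and their velocities vanish. Since $z\chi/D^0\in\operatorname{dom}A_0$, the function $\psi^0$ is continuous into $\operatorname{dom}A_0$. Hence $D^0\partial_z\phi^0\ge\frac12$ for $|z|\le H/2$ and $t\le2t_0$, if $t_0$ is small.

Let $\zeta=\chi\int_0^z(D^\e)^{-1}\dd z'$. As $h\le D_0$, we have $\|\zeta\|+\|A_\e\zeta\|\le C$. Moreover,
\[
\frac{\dd}{\dd t}(\tp,\zeta)+(\tp,A_\e\zeta)=\frac1{D_0}\int_\Sigma(D^0-D_0)\partial_z\phi^0\ge c\,\frac h{D_0}.
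\]
Integration over $[t_0,2t_0]$ completes the proof.
\end{proof}

\subsection{Finite diffusive conductance}
Fix $M\ge c_*$ and let $X=\{f\in L^2(\Omega):|f|\le M\}$, with the $L^2$ metric.

\begin{theorem}\label{thm:degenerate}
Assume \eqref{regime} with $\beta<\infty$. Let $\pin^\e\in X$ converge weakly in $L^2$ to $\pin$, and let $\phi^0$ solve the $(\alpha,\beta)$-model with datum $\pin$. Then
\[
\sup_{t_0\le t\le T}\big(\|\phi^\e-\phi^0\|+\|\Bu^\e-\Bu^0\|\big)\to0\qquad\text{for all }0<t_0<T.
\]
If $\pin^\e\to\pin$ strongly, one may take $t_0=0$.
\end{theorem}

\begin{proof}
We construct $\phi^0$ as a limit along a subsequence. By uniqueness the whole sequence then converges. Double integrals below include time.

{\bf Step 1. Compactness.} By Proposition \ref{prop:wp}, $|\phi^\e|\le M$ and $\iint D^\e|\nabla\phi^\e|^2\le C$. Apply the Aubin--Lions and Arzel\`a--Ascoli theorems on the sets $\{|z|>\eta\}$, and use the uniform bound near $\Gamma$. We obtain $\phi^0$ with $|\phi^0|\le M$ and $\psi^0\in L^2(0,T;V)$ such that
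\[
\phi^\e\to\phi^0,\qquad1_O\nabla\phi^\e\rightharpoonup\nabla\phi^0\qquad\text{in }L^2(0,T;L^2).
\]
Moreover $(\phi^\e(t),f)\to(\phi^0(t),f)$ uniformly on $[0,T]$ for each $f\in L^2$. In particular $\phi^0(0)=\pin$. Let $\phi^\pm$ be the traces of $\phi^0$. Inequality \eqref{A2} for $\tp$ on $O$ shows that $\phi^\e|_{z=\pm h/2}\to\phi^\pm$ in $L^2((0,T)\times\T)$.

Put $\Bu^0=U_\alpha\phi^0$ and $a=u_z^0|_\Gamma$. By \eqref{split} and \eqref{C1}, $\Bu^\e\to\Bu^0$ in $L^2(0,T;L^2)$. Apply \eqref{D3} to $\tp$ and \eqref{C2} to $\phi^0$. Since $K_0\to0$, we get
\begin{equation}\label{u-layer}
\frac1h\int_0^T\|\Bu^\e-a\Be_z\|_\Sigma^2\dd t\to0 .
\end{equation}

{\bf Step 2. The flux through the layer.} On $(0,T)\times\T\times I$ put $\Phi^\e(t,x,y)=\phi^\e(t,x,hy)$ and $a^\e(t,x,y)=u_z^\e(t,x,hy)$. Then $a^\e\to a$ in $L^2$ by \eqref{u-layer}, and the energy bound gives $\beta_\e\|\partial_y\Phi^\e\|_{L^2}^2\le C$. We may assume $\Phi^\e\rightharpoonup\Phi$ weakly-$*$ in $L^\infty$. Then
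\[
a^\e\Phi^\e-\beta_\e\partial_y\Phi^\e\rightharpoonup j:=a\Phi-\beta\partial_y\Phi\qquad\text{in }L^2,
\]
where the last term is absent if $\beta=0$.

Let $v(t)\in V$ be smooth on each side and independent of $z$ near $\Gamma$ on each side. Such functions are dense in $V$. Let $W(t,x,y)$ be smooth with $W|_{y=\pm1/2}=v^\pm$, and let both have compact support in time. Test \eqref{weak} with the function equal to $v$ in $O$ and to $W(t,x,z/h)$ in $\Sigma$. The layer terms containing $\partial_tW$ or $\nabla_xW$ are at most $Ch^{1/2}$. In the limit,
\[
-\iint_\Omega\phi^0\partial_tv=\iint_\Omega(\Bu^0\phi^0-D^0\nabla\phi^0)\cdot\nabla v+\iint_{\T\times I}j\,\partial_yW .
\]
Taking $v=0$ shows that $j$ is independent of $y$. Hence \eqref{weak-limit} holds with this $j$, and $\phi^0\in C([0,T];L^2)$. It remains to verify \eqref{law}. If $\beta>0$, then $\partial_y\Phi^\e$ is bounded in $L^2$, so $\Phi(\pm\frac12)=\phi^\pm$. Thus \eqref{ode} holds almost everywhere, and \eqref{law} follows.

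{\bf Step 3. The upwind law for $\beta=0$.} Now $j=a\mu_1$, where $\mu_1=\int_I\Phi\dd y$. We may assume that $\int_I(\Phi^\e)^2\dd y$ converges weakly-$*$ to some $\mu_2$. By convexity, $\mu_2\ge\mu_1^2$.

Let $\chi_0(t,x)\ge0$ be smooth with compact support in time. On $\Omega_-$ put $\chi=\chi_0\zeta(z)$, where $\zeta\ge0$ is smooth, equals $1$ near $0$ and vanishes near $-H$. Let $\chi^\e$ equal $\chi$ below the layer, $(\frac12-\frac zh)\chi_0$ in it, and $0$ above it. Testing \eqref{weak} with $\phi^\e\chi^\e$ gives
\[
\iint D^\e|\nabla\phi^\e|^2\chi^\e=\iint\Big(\tfrac12(\phi^\e)^2(\partial_t\chi^\e+\Bu^\e\cdot\nabla\chi^\e)-D^\e\phi^\e\nabla\phi^\e\cdot\nabla\chi^\e\Big).
\]
Let $\mathcal R$ denote the right side formed with $\phi^0,\Bu^0,D^0,\chi$ on $\Omega_-$. Since $\beta_\e\partial_y\Phi^\e\to0$ in $L^2$, the only layer term that survives on the right is $-\frac12\iint\chi_0a^\e(\Phi^\e)^2$. Weak lower semicontinuity therefore gives
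\[
\iint_{\Omega_-}D^0|\nabla\phi^0|^2\chi\le\mathcal R-\frac12\iint_\Gamma\chi_0\,a\mu_2 .
\]
On the other hand, testing \eqref{weak-limit} with $1_{\Omega_-}\phi^0\chi$ gives the identity
\[
\iint_{\Omega_-}D^0|\nabla\phi^0|^2\chi=\mathcal R+\iint_\Gamma\chi_0\big(\tfrac12a(\phi^-)^2-j\phi^-\big).
\]
As $\chi_0$ is arbitrary, $a\big(\mu_2-2\mu_1\phi^-+(\phi^-)^2\big)\le0$ almost everywhere. The bracket is at least $(\mu_1-\phi^-)^2$. Hence $\mu_1=\phi^-$ where $a>0$. The same argument on $\Omega_+$ gives $\mu_1=\phi^+$ where $a<0$. This is \eqref{law} for $\beta=0$.

{\bf Step 4. Uniformity in time.} By \eqref{energy}, the functions $\|\psi^\e(t)\|^2-Ct$ are nonincreasing. Along a subsequence they converge almost everywhere to the continuous function $\|\psi^0(t)\|^2-Ct$. By monotonicity the convergence is locally uniform on $(0,T)$, and on $[0,T)$ if the data converge strongly. Together with the uniform weak convergence of Step 1, this proves the claim for $\phi^\e$, since $T$ is arbitrary. By \eqref{D1}, \eqref{C1} and density, $U_\e\to U_\alpha$ strongly on $L^2$. This convergence is uniform on the compact set $\phi^0([0,T])$, so the claim for $\Bu^\e$ follows from \eqref{split}.
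\end{proof}

\begin{theorem}\label{thm:half}
Let $\alpha\in[0,\infty]$, $0<\beta<\infty$ and $\psi_{\rm in}\in H_0^1\cap L^\infty$. The solutions of \eqref{DB} and of the $(\alpha,\beta)$-model with this datum satisfy
\[
\sup_{0\le t\le T}\big(\|\phi^\e-\phi^0\|+\|\Bu^\e-\Bu^0\|\big)\le C\F,\qquad\F:=h^{\frac12}+K_0+\varrho+\Big|\frac{D_0}h-\beta\Big|,
\]
where $C$ may also depend on $\beta$.
\end{theorem}

\begin{proof}
We may assume that $\F$ is small, so that $ch\le D_0\le Ch$. Put $|v|_\e=\|\sqrt{D^\e}\nabla v\|$. By \eqref{A3},
\begin{equation}\label{Poinc}
\|v\|+h^{-\frac12}\|v\|_\Sigma\le C|v|_\e,\qquad v\in H_0^1(\Omega).
\end{equation}
We write $\delta_\eta f=f(\cdot+\eta)-f$ for time differences and $\overline f(t)=h^{-1}\int_t^{t+h}f$. The letter $g$ denotes functions of time, changing from line to line, that are bounded in $L^2(0,T+1)$ uniformly in $\e$.

{\bf Step 1. Regularity of the limit.} Testing \eqref{weak} with $\phi^\e-\pin$ gives
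\[
\frac12\frac{\dd}{\dd t}\|\phi^\e-\pin\|^2\le-(\Bu^\e\phi^\e,\nabla\pin)+\frac14|\pin|_\e^2\le C .
\]
By Theorem \ref{thm:degenerate}, $\|\phi^0(\eta)-\pin\|^2\le C\eta$. Now apply \eqref{stab} to the translates of $\phi^0$ in $x$ and in $t$. For $0<\eta\le h$ we obtain
\begin{equation}\label{reg2}
\begin{gathered}
\|\nabla_x\phi^0\|\le C,\qquad\|\nabla\phi^0\|+\|\nabla\nabla_x\phi^0\|\le g,\\
\|\delta_\eta\phi^0\|^2+\int_0^{T+1}\|\nabla\delta_\eta\phi^0\|^2\dd t\le C\eta .
\end{gathered}
\end{equation}
The profile $\Phi$ in \eqref{profile} is bounded, and it is a Lipschitz function of $a$ and of the bounded traces $\phi^\pm$. By \eqref{ode}, \eqref{trace-a} and \eqref{reg2},
\begin{equation}\label{reg3}
\|j\|_\Gamma+\|\partial_y\Phi\|_{\T\times I}+\|\nabla_x\Phi\|_{\T\times I}\le g,\qquad\|\delta_h\Phi\|_{\T\times I}\le h^{\frac12}g .
\end{equation}

{\bf Step 2. An approximate solution.} For $\pm z>h/2$ let $\ell(z)=H(z\mp h/2)/(H-h/2)$, which maps $O$ onto $\Omega\setminus\Gamma$. Define
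\[
(\hat\phi,\hat\Bu)=(\phi^0,\Bu^0)\circ\ell\quad\text{in }O,\qquad(\hat\phi,\hat\Bu)=(\Phi(t,x,z/h),a\Be_z)\quad\text{in }\Sigma,
\]
and let $Z=\overline{\hat\phi}$. Then $Z$ is bounded and $Z-\phi_b\in H_0^1$. Since $|\ell(z)-z|\le h/2$, we have $\|f\circ\ell-f\|_O\le Ch\|\partial_zf\|$. With \eqref{reg2} and $\overline g\le Ch^{-1/2}$, this gives
\begin{equation}\label{Z}
\|Z-\phi^0\|\le Ch^{\frac12},\qquad\|\nabla_x(Z-\phi^0)\|_O\le h^{\frac12}g .
\end{equation}

For $v\in H_0^1$, test \eqref{weak-limit} with $v\circ\ell^{-1}$. We have $|\ell'-1|\le Ch$, and \eqref{ode} gives
\[
\int_\Gamma j\jump{v\circ\ell^{-1}}=\int_\Sigma(a\hat\phi-\beta h\,\partial_z\hat\phi)\,\partial_zv .
\]
By \eqref{reg3}, replacing $\beta h$ by $D_0$ here costs $|\beta_\e-\beta|g|v|_\e$, and inserting the term $-D_0(\nabla_x\hat\phi,\nabla_xv)_\Sigma$ costs $hg|v|_\e$. Therefore
\[
\Big|\frac{\dd}{\dd t}(\hat\phi,v)_O-(\hat\Bu\hat\phi-D^\e\nabla\hat\phi,\nabla v)\Big|\le\F g|v|_\e .
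\]
In the layer $\partial_tZ=\delta_h\Phi/h$. So \eqref{Poinc} and \eqref{reg3} give $|(\partial_tZ,v)_\Sigma|\le h^{1/2}g|v|_\e$. Averaging the previous display in time, we obtain
\begin{equation}\label{residual}
\big|(\partial_tZ,v)-(\overline{\hat\Bu\hat\phi}-D^\e\nabla Z,\nabla v)\big|\le\F g|v|_\e .
\end{equation}

{\bf Step 3. The energy estimate.} Let $\xi=\phi^\e-Z$ and $N(F)=\|F\|_O+h^{-1/2}\|F\|_\Sigma$. Then $|(F,\nabla\xi)|\le CN(F)|\xi|_\e$ and $(\Bu^\e\xi,\nabla\xi)=0$. From \eqref{weak} and \eqref{residual},
\[
\frac12\frac{\dd}{\dd t}\|\xi\|^2+|\xi|_\e^2\le\Big(\F g+\frac Ch\int_0^hN\big(\Bu^\e(t)-\hat\Bu(t+\eta)\big)\dd\eta\Big)|\xi|_\e .
\]
We decompose
\[
\Bu^\e(t)-\hat\Bu(t+\eta)=U_\e\xi+U_\e(Z-\phi^0)+(U_\e\phi^0-\hat\Bu)-\delta_\eta\hat\Bu .
\]
By \eqref{D1}, \eqref{D3}, \eqref{Poinc} and \eqref{Z},
\[
N(U_\e\xi)\le C\|\xi\|^{\frac12}|\xi|_\e^{\frac12}+CK_0|\xi|_\e,\qquad N(U_\e(Z-\phi^0))\le\F g .
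\]
Proposition \ref{prop:compare} and $\|\hat\Bu-\Bu^0\|_O\le Ch\|\nabla\Bu^0\|\le Ch$ give $N(U_\e\phi^0-\hat\Bu)\le\F g$. By \eqref{trace-a}, $N(\delta_\eta\hat\Bu)\le C\|\nabla\delta_\eta\phi^0\|$, and the average of this over $\eta$ is at most $h^{1/2}g$. Since $K_0$ is small, Young's inequality yields
\[
\frac{\dd}{\dd t}\|\xi\|^2\le C\|\xi\|^2+\F^2g^2 .
\]
By \eqref{Z}, $\|\xi(0)\|\le Ch^{1/2}$. Hence $\|\tp\|\le\|\xi\|+Ch^{1/2}\le C\F$.

Finally, \eqref{reg2} gives $\|\phi^0-\overline{\phi^0}\|\le Ch^{1/2}$, $\|\nabla\overline{\phi^0}\|\le Ch^{-1/2}$ and $\|\nabla_x\overline{\phi^0}\|\le C$. Applying \eqref{C1} to $\overline{\phi^0}$ gives $\|\Br\|\le C\F$. The velocity bound follows from \eqref{split}.
\end{proof}

\begin{remark}
For $0<\beta<\infty$ the exponent $\frac12$ cannot be improved even for the scalar field. By Step 2 of the proof of Theorem \ref{thm:degenerate} and weak lower semicontinuity,
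\[
\liminf\frac1h\int_0^T\|\tp\|_\Sigma^2\dd t\ge\iint_{\T\times I}\jump{\phi^0}^2\,|\Theta(y,a)-1_{\{y>0\}}|^2 .
\]
The right side is positive whenever $\jump{\phi^0}\not\equiv0$.
\end{remark}

\subsection{Convergence of global attractors}
By Propositions \ref{prop:wp} and \ref{prop:wp-limit}, problem \eqref{DB} and the $(\alpha,\beta)$-model define continuous semigroups $S_\e(t)$ and $S_{\alpha,\beta}(t)$ on the complete metric space $X$.

\begin{theorem}\label{thm:attr}
Let $d\ge2$ and $(\alpha,\beta)\in[0,\infty]^2$. The semigroups $S_\e$ and $S_{\alpha,\beta}$ have global attractors $\mathcal A_\e$ and $\mathcal A_{\alpha,\beta}$ in $X$. Under \eqref{regime},
\[
\sup_{f\in\mathcal A_\e}\inf_{g\in\mathcal A_{\alpha,\beta}}\|f-g\|\to0 .
\]
\end{theorem}

\begin{proof}
Let $S$ be one of the semigroups and let $f_n\in X$. The trajectories $S(\cdot)f_n$ are bounded in $L^2(0,1;H^1(\Omega_\pm))\cap H^1(0,1;H^{-1}(\Omega_\pm))$. So a subsequence converges in $L^2(0,1;L^2)$, and a further one converges in $L^2$ at some time $s<1$. By \eqref{stab} it converges at time $1$. Thus the closure of $S(1)X$ is a compact absorbing set, and the global attractor exists \cite[Theorem I.1.1]{Temam}.

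Take any $f_\e\in\mathcal A_\e$ and $\eta>0$. Choose $t>0$ such that $S_{\alpha,\beta}(t)X$ lies within $\eta$ of $\mathcal A_{\alpha,\beta}$. By invariance, $f_\e=S_\e(t)g_\e$ with $g_\e\in X$. If $\beta=\infty$, Theorem \ref{thm:main}(b) gives $\|f_\e-S_{\alpha,\beta}(t)g_\e\|\to0$. If $\beta<\infty$, every subsequence has a further one with $g_\e\rightharpoonup g\in X$, and then $f_\e\to S_{\alpha,\beta}(t)g$ by Theorem \ref{thm:degenerate}. In both cases $\limsup\operatorname{dist}(f_\e,\mathcal A_{\alpha,\beta})\le\eta$.
\end{proof}

\begin{remark}
For $d=2$ and fixed $D_0$ these are the $L^2$ attractors of \cite{SW}. Indeed, \eqref{entropy} and Poincar\'e's inequality show that $\|(|\phi|-c_*)_+\|$ decays exponentially. Every bounded invariant subset of $L^2$ therefore lies in $X$.
\end{remark}

\section{Concluding remarks and outlook}

When $D_0\gg h$, which includes the whole setting of \cite{SW}, Theorems \ref{thm:main} and \ref{thm:lower} determine the order of the modeling error. When $D_0\lesssim h$, advection inside the layer is in general no longer negligible, and it produces the law \eqref{intro:law}.

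Some questions remain. For $\beta=0$ we prove convergence but no rate. For $0<\beta<\infty$ we do not claim that the term $K_0$ in Theorem \ref{thm:half} is needed. It matters only when $K_0\gg h^{1/2}$, which forces $\alpha=\infty$ in \eqref{regime}. For the attractors we obtain upper semicontinuity only. Finally, Section 4 relies on horizontal Fourier series, so curved layers would require a different argument.

\appendix
\section{Some basic inequalities}

\begin{lemma}
{\rm(i)} Let $\kappa\ge2\pi/L$, and let $f$ be an $H^1$ function on an interval. Suppose that the interval has length at least $H/2$, or that $f$ vanishes at an endpoint, or that $f$ has mean zero. Then
\begin{equation}\label{A1}
\sup|f|^2\le C\big(\kappa\|f\|_{L^2}^2+\kappa^{-1}\|f'\|_{L^2}^2\big).
\end{equation}
{\rm(ii)} On a slab $E=\T\times(z_1,z_2)$ with $H/2\le z_2-z_1\le2H$,
\begin{equation}\label{A2}
\sup_z\|f(\cdot,z)\|_{L^2(\T)}+\|f\|_{L^\nu(E)}\le C\|f\|_E^{\frac12}\|f\|_{H^1(E)}^{\frac12}.
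\end{equation}
{\rm(iii)} For $v\in H_0^1(\Omega)$,
\begin{equation}\label{A3}
\|v\|_O+h^{-\frac12}\|v\|_\Sigma\le C\big(1+\sqrt{h/D_0}\big)\|\sqrt{D^\e}\nabla v\| .
\end{equation}
\end{lemma}

\begin{proof}
On an interval of length $l$ one has $\sup|f|^2\le l^{-1}\|f\|_{L^2}^2+2\|f\|_{L^2}\|f'\|_{L^2}$. The first term can be dropped if the real and imaginary parts of $f$ each vanish somewhere. This gives (i) and, after integration in $x$, the trace bound in (ii). The $L^\nu$ bound is the Gagliardo--Nirenberg inequality. For (iii), integration from $z=\pm H$ gives $\|v\|_O\le C\|\partial_zv\|_O$ and $\|v\|_*\le C\|\partial_zv\|_O+h^{1/2}\|\partial_zv\|_\Sigma$.
\end{proof}

For $\alpha=\infty$ the following bound is known; see \cite[Lemma 3.1]{CNW}.

\begin{lemma}\label{lem:Lq}
For $1<q<\infty$ one has $\|U_\alpha f\|_{L^q}\le C_q\|f\|_{L^q}$, uniformly in $\alpha\in[0,\infty]$.
\end{lemma}

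\begin{proof}
For $0<z<H$ put $p_\pm(x,z)=p(x,\pm z)$ and $f_\pm(x,z)=\pm f(x,\pm z)$. The fields $\nabla p_\pm+f_\pm\Be_z$ are divergence free and have zero flux at $z=H$. If $\alpha=0$, they also have zero flux at $z=0$. If $\alpha=\infty$, their combination with weights $K_\pm$ has zero flux at $z=0$, and $p_+-p_-$ vanishes there. Reflect the potential evenly across each zero-flux boundary and oddly across the Dirichlet boundary. Each problem then becomes an equation $\Delta P=-\partial_zF$ on $\T\times(\R/4H\mathbb Z)$ with $\|F\|_{L^q}\le C\|f\|_{L^q}$. The $L^q$ boundedness of the periodic Riesz transforms proves the claim for $\alpha\in\{0,\infty\}$.

For $0<\alpha<\infty$ we use \eqref{formula}. As a function of $k\in\R^{d-1}\setminus\{0\}$, $\Lambda$ satisfies $|\nabla^n\Lambda|\le C_n|k|^{-n}\Lambda$. Hence $|\nabla^n\theta_\alpha|\le C_n|k|^{-n}$ for all $n\ge0$, uniformly in $\alpha$. By Mikhlin's theorem and transference \cite{Grafakos}, the $\theta_\alpha$ are uniformly bounded Fourier multipliers on $L^q(\T)$.
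\end{proof}

\begin{thebibliography}{99}
\bibitem{BLN} C. Bardos, A. Y. le Roux, and J.-C. N\'ed\'elec, First order quasilinear equations with boundary conditions, \textit{Comm. Partial Differential Equations} 4 (1979) 1017--1034.

\bibitem{CNW} Y. Cao, W. Niu, and X. Wang, Well-posedness and regularity of the Darcy--Boussinesq system in layered porous media, \textit{Discrete Contin. Dyn. Syst. Ser. B} 30 (2025) 4764--4783.

\bibitem{CDP} G. Ciavolella, N. David, and A. Poulain, Effective interface conditions for a porous medium type problem, \textit{Interfaces Free Bound.}, doi:10.4171/IFB/505.

\bibitem{DL} F. Dubois and P. LeFloch, Boundary conditions for nonlinear hyperbolic systems of conservation laws, \textit{J. Differ. Equ.} 71 (1988) 93--122.

\bibitem{FS} E. B. Fabes and D. W. Stroock, A new proof of Moser's parabolic Harnack inequality using the old ideas of Nash, \textit{Arch. Ration. Mech. Anal.} 96 (1986) 327--338.

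\bibitem{GHM} M. J. Gander, J. Hennicker, and R. Masson, Modeling and analysis of the coupling in discrete fracture matrix models, \textit{SIAM J. Numer. Anal.} 59 (2021) 195--218.

\bibitem{Grafakos} L. Grafakos, \textit{Classical Fourier Analysis}, 3rd ed. (Springer, New York, 2014).

\bibitem{Hewitt} D. R. Hewitt, Evolution of convection in a layered porous medium, \textit{J. Fluid Mech.} 941 (2022) A56.

\bibitem{HNL} D. R. Hewitt, J. A. Neufeld, and J. R. Lister, High Rayleigh number convection in a porous medium containing a thin low-permeability layer, \textit{J. Fluid Mech.} 756 (2014) 844--869.

\bibitem{HR} M. H\"orl and C. Rohde, Rigorous derivation of discrete fracture models for Darcy flow in the limit of vanishing aperture, arXiv:2308.03474.

\bibitem{PGH} C. S. Patlak, D. A. Goldstein, and J. F. Hoffman, The flow of solute and solvent across a two-membrane system, \textit{J. Theoret. Biol.} 5 (1963) 426--442.

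\bibitem{PS} M. A. Peletier and A. Schlichting, Cosh gradient systems and tilting, arXiv:2203.05435.

\bibitem{SP} E. Sanchez-Palencia, Probl\`emes de perturbations li\'es aux ph\'enom\`enes de conduction \`a travers des couches minces de grande r\'esistivit\'e, \textit{J. Math. Pures Appl.} 53 (1974) 251--269.

\bibitem{SG} D. L. Scharfetter and H. K. Gummel, Large-signal analysis of a silicon Read diode oscillator, \textit{IEEE Trans. Electron Devices} 16 (1969) 64--77.

\bibitem{SW} K. Sha and X. Wang, Effective interface laws for Darcy--Boussinesq convection across a vanishing low-permeability layer, preprint (2026), arXiv:2610.39421.

\bibitem{SWp} K. Sha and X. Wang, Vanishing permeability limit of convection in multilayer porous media, \textit{Discrete Contin. Dyn. Syst.} 55 (2026) 421--441.

\bibitem{SWt} K. Sha and X. Wang, Vanishing layer thickness limit of convection in multilayer porous media, \textit{Discrete Contin. Dyn. Syst. Ser. S} 26 (2026) 461--476.

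\bibitem{SWW} K. Sha, X. Wang, and H. Wu, Asymptotic long-time behavior of Darcy--Boussinesq convection in layered porous media with narrow transition zones, preprint (2026), arXiv:2603.01362.

\bibitem{Temam} R. Temam, \textit{Infinite-Dimensional Dynamical Systems in Mechanics and Physics}, 2nd ed. (Springer, New York, 1997).

\bibitem{Thomee} V. Thom\'ee, \textit{Galerkin Finite Element Methods for Parabolic Problems}, 2nd ed. (Springer, Berlin, 2006).
\end{thebibliography}

\end{document}
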